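# Satiation Sets the Inequality Transition in a Primitive Good-Exchange Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the good-exchange model of Patil and Bouchaud, raising the productivity $y$ of $N$ agents triggers deflation and wealth condensation. This has been attributed to a collective instability of a market-clearing equilibrium that continues to exist, at $1-y_c\propto N^{-1/2}$. We analyse the nonlinear equations behind that prediction, with purchase decisions smoothed over a small fixed fraction of the buying threshold. We prove that the transition occurs at $1-y_c\simeq(2c\log N/N)^{1/3}$, where $c$ is explicit and tends to $1$ with vanishing smoothing. Below $y_c$ the equilibrium is unique and stable. Above $y_c$ there is none, because the most popular producers cannot spend their income. We construct the stable deflationary state that replaces it, and find the size of its rich class and its deflation rate. For strictly indivisible purchases, we show that no near-uniform equilibrium survives past the scale $N^{-1/3}$.

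## I. Introduction

An economy of statistically identical agents can end up with nearly all of its money in a few hands. Such condensation is familiar from stochastic exchange models [1]. It is more surprising when it arises from ordinary buying, selling and price adjustment. Does the market then fail to find an equilibrium, or is there none to be found?

Patil and Bouchaud [2] introduced a simple setting in which to ask this. Each agent sells one good and wants at most one unit of every good. Their simulations show deflation and a rich class beyond a critical productivity $y_c<1$. By linearising around a uniform state and using the random matrix method of [3], they predicted $1-y_c\propto N^{-1/2}$. They concluded that the equilibrium persists but is unstable, and that especially attractive goods are not the cause. A 2026 review [4] still describes the equilibrium as existing but unreachable, and we know of no sharper analysis.

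Two other lines of work suggest a different mechanism. Aumann and Drèze [5] stressed that competitive equilibria can fail to exist when consumers are satiated. In random ecosystems, positive equilibria disappear before they become unstable [6]. Bizeul and Najim [7] proved a sharp version of this for Gaussian linear systems, with a threshold set by an extreme value, and [8] extends it to correlated interactions.

Here we show that an extreme-value threshold for satiation governs the good-exchange model. The linear methods of [7] do not apply directly: the equations are nonlinear, and one must exclude every equilibrium, however far from uniform.

In sec. II we recall the model and state the main theorem, which is derived in sec. III. In sec. IV we compare it with the spectral prediction and treat unsmoothed purchases. Technical estimates are proved in the appendices.

## II. The Good-Exchange Model

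### A. Trades and prices

Agent $i$ produces $Ny$ units of good $i$, asks a price $p_i$ and holds a budget $b_i$. The preferences $J_{ij}$, $1\le i,j\le N$, are independent with density $e^{-J}$. We write $\langle\cdot\rangle$ for an average over agents and $\bar p=\langle p\rangle$. The equations analysed in [2] are

$$\dot p_j=\frac{\kappa p_j}{Ny}\Big(\sum_iT_{ij}-Ny\Big),\qquad \dot b_i=\frac\kappa N\Big(p_i\sum_jT_{ji}-\sum_jT_{ij}p_j\Big),\tag{1}$$

where the purchase of good $j$ by agent $i$ is

$$T_{ij}=\sigma\Big(\beta\Big[J_{ij}-\frac{p_j}{\bar p}\log\frac{\bar p}{b_i}\Big]\Big),\qquad\sigma(v)=\frac1{1+e^{-v}}.\tag{2}$$

An *equilibrium* is a set of positive prices and budgets with

$$\sum_iT_{ij}=Ny,\qquad\sum_jT_{ij}p_j=Nyp_i.\tag{3}$$

Total money is conserved, and uniqueness and stability are always meant at fixed total money. We set $\kappa=1$.

### B. Rescaled variables

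Let $\epsilon=1-y$. The typical buying threshold is of order $\epsilon$ and the smoothing width is $1/\beta$. Hence $B=\beta\epsilon$ measures how sharp decisions are. Define

$$q_j=\frac{p_j}{\bar p}=1+\frac{x_j}\beta,\qquad u_i=\beta\log\frac{\bar p}{b_i},\qquad Z_{ij}=\beta J_{ij},\qquad n=\frac N\beta .$$

The abstentions from good $j$ and the spending forgone by agent $i$ are measured by

$$\alpha_j(q,u)=\frac1n\sum_i\sigma(qu_i-Z_{ij}),\qquad h_i=\frac1n\sum_jq_j\sigma(q_ju_i-Z_{ij}).$$

We abbreviate $\alpha_j=\alpha_j(q_j,u)$ and note that $\langle q\alpha\rangle=\langle h\rangle$. With $s_i=x_i-q_i\alpha_i+h_i$ and $D=(\langle h\rangle-B)/y$, eq. (1) becomes

$$\dot x_j=\frac{q_j}y\big(\langle q\alpha\rangle-\alpha_j\big),\qquad\dot u_i=-D-e^{u_i/\beta}s_i,\qquad\dot{\bar p}=-\frac D\beta\,\bar p.\tag{4}$$

In terms of $z_i=\bar p/b_i$, the second equation reads $\beta\dot z_i=-z_i(D+z_is_i)$. The vector field is continuously differentiable up to $z_i=0$ whenever all $\beta q_j>1$.

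A *steady deflation* is a fixed point in $(x,z)$ with $D>0$ and with $z_i=0$ on a set $R$, the rich class. It solves

$$\langle x\rangle=0,\qquad\alpha_j=B+yD,\qquad h_i=B-yx_i+D\big(yq_i-e^{-u_i/\beta}\big)\quad(i\notin R).\tag{5}$$

Equilibria are the solutions of (5) with $R=\emptyset$ and $D=0$.

### C. A transition driven by extremes

A heuristic argument locates the transition. Nobody can spend more than $N\bar p$, so (3) forces $p_i\le\bar p/y$. The relative price variance found in [2] is about $1/(N\epsilon)$. The largest of $N$ Gaussian prices therefore reaches this ceiling when $2\log N/(N\epsilon)\approx\epsilon^2$.

To state the precise result, put

$$u_0=\log(e^B-1),\qquad\chi=u_0\sigma(u_0),\qquad c_B=\frac{B(B-1+e^{-B})}{\chi^2}.$$

Note that $c_B\to1$ as $B\to\infty$. The *popularity* of good $j$ is its centred, rescaled in-degree,

$$X_j=\frac{\beta}{\chi n}\sum_i\big[\sigma(Z_{ij}-u_0)-\mathbb E\,\sigma(Z_{ij}-u_0)\big].$$

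**Theorem 1.** *There is an absolute constant $B_0$ with the following property. Fix $B>\log2$ and let $N\to\infty$ with $\beta=B/\epsilon$, $\epsilon\le(\log N)^{-6}$ and*

$$\frac{N\epsilon^3}{2c_B\log N}\to\lambda\in(0,\infty].$$

*Then, with probability tending to one:*

1. *If $\lambda>1$, there is a linearly stable equilibrium, with $x_j=X_j+o(1)$ uniformly in $j$ and Gini coefficient $O(\epsilon)$. If $B\ge B_0$, it is the only equilibrium.*
2. *If $\lambda<1$ and $B\ge B_0$, there is no equilibrium.*
3. *If $1/9<\lambda<1$, there is a linearly stable steady deflation. Its rich class has $N^{1-\lambda+o(1)}$ members and satisfies*
$$\{i:X_i>B+o(1)\}\subset R\subset\{i:X_i>B-o(1)\}.$$
*On the trajectories it attracts, prices decay at the exponential rate $N^{-\lambda-1/3+o(1)}$ and all money ends up in $R$.*

The transition is thus at

$$1-y_c=(1+o(1))\Big(\frac{2c_B\log N}N\Big)^{1/3},\tag{6}$$

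where the Gini coefficient of these stable states jumps from $o(1)$ to $1-o(1)$.

## III. Analytical Results

Constants $c,C$ may depend on $B$ and $\lambda$ unless called absolute. Vectors carry the Euclidean norm and matrices the operator norm. Our small parameter is $\tau=(\log N)^{-1/4}$. The hypotheses give, for large $N$,

$$\beta/\sqrt n\le C\tau^2,\qquad n\ge N^{2/3},\qquad\beta\ge c\log^6N.$$

### A. Mean field and fluctuations

Let $f(v)=\log(1+e^v)$, so that $f'=\sigma$ and $f(u_0)=B$. We often use the coordinate $r_i=f(u_i)$, with $r_i=0$ for the rich. We split $\alpha_j(q,u)=\Phi_u(q)+\xi_j(q,u)$, where

$$\Phi_u(q)=\langle F(qu)\rangle,\qquad F(v)=\int_0^\infty\sigma(v-z)e^{-z/\beta}dz.$$

For deterministic arguments $\xi_j$ is centred, and $X_j=-\beta\xi_j(1,u_0\mathbf 1)/\chi$.

The $X_j$ are independent. Since $\sigma^2=\sigma-\sigma'$, we have $\int_0^\infty\sigma(u_0-z)^2dz=B-1+e^{-B}$, which gives

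$$\operatorname{Var}X_j\sim\frac{c_BB^2}{N\epsilon^3}.$$

For a sum of independent centred terms bounded by $b$, with total variance $s^2$, the bounds of Bernstein and Kolmogorov [9] give $\log\mathbb P(\text{sum}>t)\sim-t^2/2s^2$ when $t/s\to\infty$ and $tb/s^2\to0$. Here $b/s^2=O(1/\beta)$. For fixed $a>0$ it follows that, with probability tending to one,

$$\#\{j:X_j>aB\}=\begin{cases}N^{1-\lambda a^2+o(1)},&\lambda a^2<1,\\0,&\lambda a^2>1.\end{cases}\tag{7}$$

Fix $K\ge B+1$ such that $\max_j|X_j|\le K-1$ with probability $1-O(N^{-3})$, and let $I_0=\{i:|X_i|>\tau\}$. We call $(x,r)$ *regular* if:

- $|x_i|\le K$ and $r_i\in\{0\}\cup[N^{-4},3K]$ for all $i$;
- $|x_i|\le2\tau$ and $|r_i-B|\le4\tau$ for all $i\notin I_0$, with at most one exception.

We do not impose $\langle x\rangle=0$ here. Coordinates with $r_i=0$ are held fixed in derivatives.

**Lemma 1.** *With probability $1-O(N^{-3})$, the following hold at every regular point.*

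*(a) For $q\in[\frac12,2]$, both $\partial_q\alpha_j(q,u)$ and $\Phi_u'(q)$ equal $u_0\sigma(qu_0)+O(\tau)$.*

*(b) $\partial\alpha/\partial r=\mathbf 1w^{T}/N+O(\tau/\beta)$, where $w$ has bounded entries.*

*(c) $h_i=(1+O(\tau^2))r_i$, $\ \partial h_i/\partial r_i=1+O(\tau^2)$ and $\partial h/\partial x=O(1/\beta)$.*

*Moreover, for all $r,r'\in[0,3K]^N$,*

$$\beta\|\xi(1,u)-\xi(1,u')\|\le C\tau^2\|r-r'\|.\tag{8}$$

The proof is in Appendices A and B.

### B. Solving the equilibrium equations

We first solve a truncated version of (5). Choose a set $R\subset I_0$, a floor $\eta\in[N^{-4},\tau]$ and a cap $d\in[0,\tau\beta\eta]$. Consider the box defined by:

- $|x_i|\le2\tau$ and $|r_i-B|\le3\tau$ for $i\notin I_0$;
- $|x_i|\le K$ on $I_0$, with $r_i=0$ on $R$ and $\eta\le r_i\le2K$ on $I_0\setminus R$.

Let $\Pi$ subtract the mean from a vector, and let $\hat D$ be $D$ truncated to $[-d,d]$. Set

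$$Y=\Pi\Big(x-\frac\beta\chi\alpha\Big),\qquad G_i=r_i-h_i+B-yx_i+\hat D\big(yq_i-e^{-u_i/\beta}\big)\quad(i\notin R).$$

The map $\Psi$ sends $x_j$ to $Y_j$, truncated to the allowed interval, and sends $r_i$ to $\max(\eta,G_i)$ for $i\notin R$.

The factor multiplying $\hat D$ is $O(\log N/\beta)$. By Lemma 1(c), $\hat D$ is bounded and $O(N^{-1/2})$-Lipschitz. In particular

$$G_i=B-x_i+O(\tau^2),\tag{9}$$

so $\Psi$ preserves the box. Also $\hat D\,\partial_{r_i}e^{-u_i/\beta}=O(d/\beta\eta)=O(\tau)$. Lemma 1 and $\Pi\mathbf 1=0$ then bound the increments along any regular segment:

$$\|\Delta Y\|\le C\tau(\|\Delta x\|+\|\Delta r\|),\qquad\|\Delta G\|\le(1+C\tau)\|\Delta x\|+C\tau\|\Delta r\|.\tag{10}$$

Hence $\Psi$ contracts the norm $\|x\|+\frac14\|r\|$ by a factor $\frac12$, and has a unique fixed point in the box.

**Lemma 2.** *Let $R=\emptyset$ and let $\eta,d$ be deterministic. With probability tending to one, the fixed point satisfies $\|x\|\le C\tau^2\sqrt N$ and $x_j=X_j+O(\tau)$ for all $j$, with error $O(\tau^2)$ for $j\notin I_0$.*

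*Proof.* By Lemma 1(a),

$$Y=\Pi\big[-\beta\xi(1,u)/\chi+e\big],\qquad|e_j|\le C\tau|x_j|.$$

Apply (8) with $r'=0$, where $\xi$ vanishes, and use the bound $\|x\|\le C\tau\sqrt N$ valid at regular points (Appendix B). The bracket then has norm $O(\tau^2\sqrt N)$, so its mean is $O(\tau^2)$. With (9) we also get

$$\|x\|+\|r-B\mathbf 1\|\le C\tau^2\sqrt N.\tag{11}$$

To control a single coordinate we use a cavity, or leave-one-out, argument, as in [10]. Resample column $j$ of $Z$, and denote the new map and its fixed point by $\Psi'$ and $(x',r')$. The set $I_0$ can change only at $j$, so the segment between the two fixed points is regular.

Compare $\Psi$ and $\Psi'$ at $(x',r')$. They differ by at most $2K$ in the coordinate $x_j$, by $O(\beta/N)$ in each other price coordinate, and by $O(1/n)$ in each $r$ coordinate. The difference thus has norm $O(1)$, and contraction gives $\|r-r'\|\le C$. By (8),

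$$\beta|\xi_j(1,u)-\xi_j(1,u')|\le C\tau^2.$$

Now $u'$ is independent of the original column $j$. Given $u'$, the quantity $\beta[\xi_j(1,u')-\xi_j(1,u_0\mathbf 1)]$ is a sum of independent centred terms of size $O(\beta/n)$. Since $|\sigma(u_i'-z)-\sigma(u_0-z)|\le C|r_i'-B|e^{-z}$, eq. (11) bounds its variance by

$$C\beta n^{-2}\|r'-B\mathbf 1\|^2\le C\tau^8.$$

By Bernstein's inequality it is $O(\tau^4\sqrt{\log N})=O(\tau^2)$ with probability $1-O(N^{-3})$.

A union bound gives $|Y_j-X_j|\le C\tau|x_j|+C\tau^2$ for all $j$. This places each $Y_j$ strictly inside its allowed interval, so $x=Y$ and the lemma follows. ∎

Whenever $x=Y$, we have $\langle x\rangle=0$ and all the $\alpha_j$ coincide. Their common value is $\langle q\alpha\rangle=B+yD$.

### C. Existence and loss of the equilibrium

Let $(x^*,r^*)$ be the fixed point for $R=\emptyset$, $\eta=N^{-4}$ and $d=0$. For each $i$, either $h_i^*=B-yx_i^*$, or the floor is active and $B-yx_i^*\le h_i^*\le2\eta$. Thus

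$$h_i^*=(B-yx_i^*)_++O(N^{-4}).\tag{12}$$

This point is the only candidate for an equilibrium, in the following sense.

**Lemma 3.** *If $B\ge B_0$, then with probability tending to one every equilibrium satisfies $\|x-x^*\|+\|r-r^*\|\le C/N$.*

The proof, in Appendix C, makes no assumption on the prices or budgets.

Suppose $\lambda>1$. By (7), $\max_jX_j\le aB$ for some fixed $a<1$. Lemma 2 and (9) then give $r_i^*\ge c$ for all $i$. The floor is inactive, so $h_i^*=B-yx_i^*$ and $D=0$: we have an equilibrium. Its $u_i$ are bounded, so $b_i=\bar p\,(1+O(\epsilon))$ and the Gini coefficient is $O(\epsilon)$.

This equilibrium lies at distance at least $\tau/2$ from the boundary of the box. By Lemma 3 any other equilibrium also lies in the box, where it is a fixed point of $\Psi$. The two therefore coincide.

Suppose instead $\lambda<1$. By (7) and Lemma 2, some $x_j^*$ exceeds $B+c$. But every equilibrium has $h_j=B-yx_j>0$, which is incompatible with Lemma 3. This proves part 2 of the theorem.

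### D. Steady deflation

Let $1/9<\lambda<1$, so that $\beta=N^{1/3+o(1)}$. We move satiated agents into $R$ in successive rounds. For a small fixed $\nu>0$, take

$$d=N^{-\lambda+\nu},\qquad\eta_k=2^{-k}N^\nu d/\beta,\qquad R_0=\emptyset.$$

Let $(x^k,r^k)$ be the fixed point for $(R_k,\eta_k,d)$. Define $A_k=\{i\notin R_k:G_i\le\eta_k\}$ and $R_{k+1}=R_k\cup A_k$, and stop when $A_k$ is empty. By (9), $A_k\subset I_0$. By (7), (9) and Lemma 2, $A_0$ contains every $i$ with $X_i>B+C\tau$, and $|A_0|=N^{1-\lambda+o(1)}$.

Between rounds $k$ and $k+1$, the coordinates $r_i$ with $i\in A_k$ drop from $\eta_k$ to $0$. The last part of this drop, from $N^{-4}$ to $0$, changes $Y$ and $G$ by a negligible $O(N^{-3})$. Outside $R_{k+1}$, both fixed points obey $r_i=\max(\eta_{k+1},G_i)$. Write $\Delta r^\circ$ for the increment of these remaining coordinates. Then (10) gives

$$\|\Delta x\|+\|\Delta r^\circ\|\le C\tau\eta_k\sqrt{|A_k|}.\tag{13}$$

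Each member of $A_{k+1}$ has moved by at least $\eta_k/2$, so $|A_{k+1}|\le C\tau^2|A_k|$. The process therefore stops after $O(\log N/\log\log N)$ rounds, with $|R|\le2|A_0|$. Since $2^k=N^{o(1)}$, the conditions on $\eta_k$ and $d$ hold throughout.

By (13), the total displacement of $x$ is at most

$$\eta_0\sqrt{|A_0|}=N^{1/6-3\lambda/2+2\nu+o(1)}\le N^{-c}.$$

This is the only use of $\lambda>1/9$. The coordinate bounds of Lemma 2 thus persist, and the final point has $x=Y$.

When agent $i$ joins $R$, the inequality $G_i\le r_i=\eta_k$ gives $B-yx_i\le2\eta_0+d$. At the end, therefore, $yx_i-B\ge-N^{-c}$ on $R$. In particular $X_i\ge B-C\tau$ on $R$.

It remains to remove the cap. At the final point $G_i=r_i$ outside $R$, while $h_i=0$ on $R$. Using $\langle x\rangle=0$ and $|\hat D|\le|D|$,

$$NyD=\sum_i(h_i-B+yx_i)=\sum_{i\in R}(yx_i-B)+o(N|D|).\tag{14}$$

The last sum is at most $K|R|$. By (7), for any fixed $a>1$ close to $1$, it is at least $N^{1-\lambda a^2+o(1)}-N^{-c}|R|$. Letting $a\to1$ gives $D=N^{-\lambda+o(1)}$, which is positive and smaller than $d$. Hence $\hat D=D$, and (5) holds exactly.

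### E. Linear perturbation analysis

We now linearise (4) about the exact states just constructed. For $i\in R$ we get $\delta\dot z_i=-(D/\beta)\delta z_i$. These directions are stable and the Jacobian is block triangular, so we may set them to zero.

For the other variables, $\sum_j\delta x_j=0$ and $\delta r_i=\sigma(u_i)\delta u_i$. Since the $\alpha_j$ are equal and $z_is_i=-D$,

$$\delta\dot x_j=\frac{q_j}y\big(\langle q\,\delta\alpha\rangle-\delta\alpha_j\big),$$

$$\delta\dot u_i=-\frac{\langle q\,\delta\alpha\rangle}y+\frac D\beta\delta u_i-z_i\Big[\Big(1-\frac{\alpha_i}\beta\Big)\delta x_i-q_i\delta\alpha_i+\delta h_i\Big].$$

Let $\rho^2=\|\delta x\|^2+\|\delta r\|^2$. By Lemma 1, $\delta\alpha$ is a constant vector of norm $O(\rho)$ plus $[\chi\,\delta x+O(\tau\rho)]/\beta$. As $y$, $q_i$ and $z_i$ are all $1+O(\tau)$, the two $\delta\alpha$ terms in $\delta\dot u$ cancel up to $O(\tau\rho)$. Moreover $D/(\beta\sigma(u_i))=O(\tau)$. Therefore

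$$\delta\dot u=-\delta x-\delta r+O(\tau\rho)\quad\text{outside }R.$$

The positive definite form

$$\mathcal L=\frac{\beta y}2\sum_j\frac{\delta x_j^2}{q_j}+\frac\chi2\sum_{i\notin R}\sigma(u_i)\,\delta u_i^2$$

then obeys

$$\dot{\mathcal L}\le-\chi\big(\|\delta x\|^2-\|\delta x\|\|\delta r\|+\|\delta r\|^2\big)+C\tau\rho^2\le-\frac\chi4\rho^2.$$

Both states are thus linearly stable, and so attract a neighbourhood.

On a trajectory converging to the steady deflation, $\bar p$ decays at the rate $D/\beta=N^{-\lambda-1/3+o(1)}$, and $b_i=\bar p/z_i\to0$ for $i\notin R$. Since money is conserved, it all ends up in $R$. This completes the proof of Theorem 1.

## IV. Discussion

### A. Comparison with the spectral criterion

For large $\beta$, the instability criterion of [2] reads $\epsilon^2\asymp\beta/N$. It gives $N^{-1/2}$ if $\beta$ is held fixed. However, the averages used to derive it require the smoothing to be narrow compared with the threshold, that is, $B$ large. At fixed $\beta$ this fails as $y\to1$.

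At fixed $B$ the same criterion becomes $N\epsilon^3\asymp B$. Theorem 1 shows that the equilibrium disappears first, at a value of $N\epsilon^3$ that is larger by a factor of order $\log N$. A calculation that replaces every price by the mean cannot detect this, since the cause is the largest price.

The theorem also identifies the rich by their in-degree. This accords with the simulations of [2], in which in-degree was the best predictor of wealth among the measures tested.

### B. Strictly indivisible purchases

The cube-root scale also appears without smoothing. In the threshold form of the original agent-based model, $T_{ij}\in\{0,1\}$ equals $1$ if $J_{ij}>p_jS_i$ and $0$ if $J_{ij}<p_jS_i$. With $\bar p=1$, the mean-field threshold is $S^\star=-\log y$.

**Theorem 2.** *Suppose $N\epsilon$ is an integer and $\log^2N/N\ll\epsilon\ll N^{-1/3}$. With probability tending to one, every solution of (3) with these purchases and $S_i\ge0$ satisfies*

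$$\big\langle|S-S^\star|\big\rangle>S^\star/200.$$

The proof is in Appendix D. In particular, at $\epsilon\asymp N^{-1/2}$ there is no near-uniform equilibrium left to destabilise.

### C. Persistence of inequality

The conditions (3) do not involve the initial distribution of money. In the regime of part 2, no one-off transfer can therefore bring the economy to equilibrium. This is consistent with the short-lived effect of helicopter money reported in [2].

Eq. (14) shows how the economy functions without an equilibrium. The rich leave part of their income unspent. Falling prices raise the real value of everyone else's cash, which lets them spend more than they earn by the same total amount. Deflation thus plays the part of the dividends of Aumann and Drèze [5], without any authority to distribute them.

## V. Conclusion

We have located the inequality transition of the smoothed good-exchange model at the sharp threshold (6). The equilibrium is unique and stable on one side and absent on the other. The stable state that succeeds it has a rich class of $N^{1-\lambda+o(1)}$ popular producers.

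Several questions remain open. Our stability statements are local, the deflationary state is constructed only for $\lambda>1/9$, and the constant $B_0$ given by the proof is large. Theorem 1 keeps $B$ fixed, and a linear instability may come first if $B$ grows faster than $\log N$. For strictly indivisible purchases, Theorem 2 excludes near-uniform equilibria, but it does not exclude strongly heterogeneous ones or locate the dynamical transition.

## Appendix A: Estimates on the disorder

We use $|\sigma^{(k)}(v-z)|\le C_ke^{v-z}$ throughout. The integral defining $F$ gives $F(v)\le1+v_+$ and $0<F'\le\sigma$. For $v$ bounded above, $F/f$ and $F'/\sigma$ are $1+O(1/\beta)$. For $v\ge0$,

$$\tfrac15e^{-(v+1)/\beta}\le F'(v)\le2e^{-v/\beta}.\tag{A1}$$

Put $M_{ij}=e^{-Z_{ij}}$ and $\ell_i=1+\min((u_i)_+,\beta)$. For any fixed $K'$, the following hold with probability $1-O(N^{-3})$.

**(E1)** We have $|I_0|\le N/\log^4N$, and $\sum_{i\in I_0}M_{ij}\le\tau n$ for all $j$. All row and column sums of $M$ are at most $2n$, so $\|M\|\le2n$. Also $\max Z_{ij}\le6\beta\log N$, and $\sum_jZ_{ij}^2\le3N\beta^2$ for all $i$.

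**(E2)** Along each row and column, for $k=0,1$ and $-10\log N\le v\le K'$,
$$n^{-1}\sum\sigma^{(k)}(v-Z_{ij})=(1+O(\tau^2))F^{(k)}(v).$$
For $k=0$ this also holds for all $v\ge0$.

**(E3)** After centring, the matrices $M$ and $[\sigma'(u_i-Z_{ij})/\sigma(u_i)]$ have norm at most $C\sqrt n$, uniformly over $u_i\le K'$.

**(E4)** For all sets $I$, all $u$, and all $q\in[\frac12,2]^N$,
$$\sum_j\Big(\sum_{i\in I}\big[\sigma(q_ju_i-Z_{ij})-F(q_ju_i)/\beta\big]\Big)^2\le Cn\sum_{i\in I}\ell_i^2.$$

*Proof of (E1) and (E2).* Bernstein's inequality gives $\mathbb P(i\in I_0)\le2e^{-c\sqrt{\log N}}$. These events are independent, and $I_0\setminus\{j\}$ is independent of column $j$. Since $\mathbb EM_{ij}=1/(\beta+1)$, the bounds on $I_0$ and $M$ follow from the same inequality. The bounds on $Z$ follow from its exponential tail and from an eighth-moment estimate for the centred sum of squares.

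In (E2), each summand is at most $CF^{(k)}(v)$. Apply Bernstein's inequality on a grid of mesh $1/N$, and interpolate using $|(\log\sigma^{(k)})'|\le1$. For $k=0$ and $v>N$, use monotonicity.

*A uniform norm bound.* Bandeira and van Handel [11] proved that an $N\times N$ matrix with independent centred entries, of variance at most $s^2$ and modulus at most $b$, has norm greater than $Cs\sqrt N+t$ with probability at most $2Ne^{-t^2/Cb^2}$.

We combine this with the standard integral representation of Schur multipliers. Suppose

$$k(u,q,z)=\int a_\omega(u)\,b_\omega(q)\,\phi_\omega(z)\,d\mu(\omega),\qquad|a_\omega|,|b_\omega|\le1.$$

Diagonal factors of modulus at most one do not increase a norm. For every $u$ and $q$, the norm of the centred matrix $[k(u_i,q_j,Z_{ij})]$ is thus at most the $\mu$-integral of the norms of the centred matrices $[\phi_\omega(Z_{ij})]$. Their entries have variance at most $\|\phi_\omega\|_2^2/\beta$, with the $L^2$ norm taken on $z\ge0$. Minkowski's and Markov's inequalities for the moment of order $\log N$ then give the uniform bound

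$$C\int\big(\sqrt n\,\|\phi_\omega\|_2+\sqrt{\log N}\,\|\phi_\omega\|_\infty\big)d\mu\tag{A2}$$

with probability $1-N^{-4}$.

*Proof of (E3).* The bound for $M$ is immediate from (A2). With $t=e^u$, the second kernel is $k=(1+t)e^{-z}/(1+te^{-z})^2$. Write it as

$$e^{-z}+\int_0^{e^{K'}}\mathbf 1_{s<t}\,\partial_tk(s,z)\,ds,$$

and apply (A2) with $|\partial_tk|\le Ce^{-z}$.

*Proof of (E4).* We split the rows according to the size of $u_i$.

For $u\le1$, set $\varphi(s,q,z)=q\sigma'(qs-z)$. Then

$$\sigma(qu-z)=\int_{-\infty}^1\mathbf 1_{s<u}\Big[\varphi(s,2,z)-\int_{1/2}^2\mathbf 1_{q'>q}\,\partial_q\varphi(s,q',z)\,dq'\Big]ds.$$

Both integrands are at most $C(1+|s|)e^{s/2-z}$ in modulus, so (A2) is $O(\sqrt n)$.

For $u\in[U,2U]$, with $U$ a power of two and $1\le U\le\beta\log^2N$, let $k(t,z)=\psi(t)\sigma(Ue^t-z)$. Here $\psi$ is a fixed smooth cutoff equal to one on $[-\log2,\log4]$. Fourier inversion at $t=\log(u/U)+\log q$ is a representation of the required form. Direct integration gives

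$$\iint k^2\le CU,\qquad\iint(\partial_tk)^2\le CU^2,\qquad\sup_z\int|\partial_t^2k|\,dt\le CU.$$

Plancherel's identity and Cauchy–Schwarz with weight $U+\omega^2$ yield $\int\|\hat k_\omega\|_2\,d\omega\le CU^{3/4}$. Also $\|\hat k_\omega\|_\infty\le C\min(1,U/\omega^2)$, whose integral is $O(\sqrt U)$. This block therefore has norm $O(\sqrt n\,U^{3/4})$.

Apply each block to the indicator of its rows in $I$, and sum by Cauchy–Schwarz, using

$$\sum_U\frac{U^{3/2}}{\min(U,\beta)^2}\le C\big(1+\beta^{-1/2}\log^3N\big)\le C.$$

Finally, for $u>\beta\log^2N$ the centred entries are $O(N^{-10})$ by (E1). ∎

## Appendix B: Proof of Lemma 1

At a regular point, (E1) gives $\|x\|\le C\tau\sqrt N$ and $\sum_{r_i>0}(1+|u_i|)^2\le CN$, because $|u_i|\le5\log N$ when $r_i>0$.

(a) We have $\partial_q\alpha_j=n^{-1}\sum_iu_i\sigma'(qu_i-Z_{ij})$, and each summand is $O(M_{ij})$. The set $I_0$ and the exceptional index contribute $O(\tau)$, by (E1). Elsewhere, replacing $u_i$ by $u_0$ costs $O(\tau M_{ij})$ per term. Now apply (E2). The same replacement gives the claim for $\Phi_u'=\langle uF'(qu)\rangle$.

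(b) The entries are $q_j\sigma'(q_ju_i-Z_{ij})/(n\sigma(u_i))$. Setting $q_j=1$ changes each by at most $C|x_j|(1+|u_i|)M_{ij}/(n\beta)$. Splitting $M$ into its mean and its centred part, the norm of this majorant is at most

$$\frac C{n\beta}\Big(\frac{\tau N}\beta+\sqrt n\log N\Big)=O(\tau/\beta).$$

At $q_j=1$ the mean entry is $w_i/N$, with $w_i=F'(u_i)/\sigma(u_i)$. By (E3), the centred part has norm $O(n^{-1/2})=O(\tau^2/\beta)$. Integrating this last bound also gives (8).

(c) Since $q_ju_i=u_i+O(\log N/\beta)$, the first two claims follow from (E2). They remain true for $r_i$ up to any fixed constant. Finally,

$$|\partial h_i/\partial x_j|\le CM_{ij}/(n\beta)\qquad\text{for all }q_j\in(0,2],\ u_i\le K',\tag{B1}$$

and $\|M\|\le2n$. ∎

## Appendix C: Proof of Lemma 3

Consider any equilibrium. It has $\alpha_j=B$, $\langle h\rangle=B$ and $h_i=\beta(1-yq_i)\in(0,\beta)$. Hence all $q_j<1/y$, and at most $2Bn$ goods have $q_j<\frac12$.

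**Step 1: mean demand responds to price.** We show that for $B\ge B_0$,

$$\Phi_u'(q)\ge5\quad\text{on }[\tfrac12,2].\tag{C1}$$

For $u_i\ge0$, (E2) gives $\frac13F(u_i/2)-B\le h_i\le3F(2u_i)$. For $u_i<0$ it gives $h_i\le3F(0)$. With (A1), there is thus an absolute $C_0\ge20$ such that

$$h_i/C_0\le\ell_i\le C_0(h_i+B).\tag{C2}$$

For $u_i>0$, multiply the budget identity $yq_i=N^{-1}\sum_jq_j\sigma(Z_{ij}-q_ju_i)$ by $u_i$. Use $v\sigma(z-v)\le(2z^2+2)/v$ when $q_j\ge\frac12$, and $v\sigma(z-v)\le z+1$ otherwise. By (E1),

$$q_iu_i\le C_0\beta^2/u_i+o(\beta).\tag{C3}$$

Let $L=8C_0^2$. We claim that at most $n$ agents have $q_i\le L^{-2}$. Suppose not, and let $H$ be the $\lceil n\rceil$ cheapest goods. For $j\in H$ and $i\notin H$ we have $q_j\le\min(q_i,L^{-2})$. Treating $u_i\le L\beta$ directly and $u_i>L\beta$ by (C3), we find

$$q_ju_i\le v_i:=2C_0\ell_i/L.$$

The agents in $H$ contribute at most $2$ to $\alpha_j$, and $\langle F(v)\rangle\le1+B/2$ by (C2). So for $j\in H$,

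$$B=\alpha_j\le3+B/2+\xi_j(1,v).$$

If $B\ge8$, this forces $\|\xi(1,v)\|^2\ge n$. But (E4) gives $\|\xi(1,v)\|^2\le C\|\ell\|^2/n\le C\beta^2=o(n)$, which proves the claim.

The agents with $q_i\le L^{-2}$ therefore contribute at most $1$ to $\langle h\rangle$. By (C3), all others have $u_i\le C_1\beta$, with $C_1$ absolute. By (C2),

$$\big\langle u_+\mathbf 1_{u\le C_1\beta}\big\rangle\ge(B-1)/C_0-1.$$

For negative $u$ we have $uF'(qu)\ge-|u|e^{-|u|/2}\ge-1$. Hence (A1) gives

$$\Phi_u'(q)\ge\tfrac15e^{-2C_1-1}\big[(B-1)/C_0-1\big]-1,$$

which proves (C1) for an absolute $B_0$.

**Step 2: prices control budgets.** Let $\Lambda=\|x-x^*\|+1/N$ and $I=\{i:|r_i-r_i^*|>\tau\}$. We show that

$$\sum_{i\notin I}|r_i-r_i^*|^2+\tau^2\sum_{i\in I}\ell_i^2\le C\Lambda^2.\tag{C4}$$

By (12), $\|h-h^*\|\le C\Lambda$. Take $K'=2C_0(B+3K)$.

If $u_i>K'$, then $i\in I$, and (C2) gives $\ell_i\le2C_0|h_i-h_i^*|$.

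On the remaining rows, replacing $q$ by $q^*$ changes $h$ by a vector of norm $O(\Lambda/\beta)$, by (B1). At the prices $q^*$, each $h_i$ increases with $r_i$, with slope $1+o(1)$ for $r_i\ge N^{-4}$. So $r-r^*$ has norm $O(\Lambda)$ on these rows. Those among them that lie in $I$ have $\tau\ell_i\le C|r_i-r_i^*|$. This proves (C4).

**Step 3: budgets control prices.** Define $\hat r_i=r_i^*$ on $I$ and $\hat r_i=\max(r_i,N^{-4})$ elsewhere. The point $(x^*,\hat r)$ is regular, and $\|\hat r-r^*\|\le C\Lambda$. Let $\tilde q_j=\max(q_j,\frac12)=1+\tilde x_j/\beta$. We decompose

$$\begin{aligned}\alpha_j(\tilde q_j,u)-\alpha_j(q_j^*,u^*)={}&[\Phi_u(\tilde q_j)-\Phi_u(q_j^*)]+[\xi_j(\tilde q_j,\hat u)-\xi_j(q_j^*,\hat u)]\\&+[\xi_j(\tilde q_j,u)-\xi_j(\tilde q_j,\hat u)]+[\Phi_u(q_j^*)-\Phi_{\hat u}(q_j^*)]\\&+[\alpha_j(q_j^*,\hat u)-\alpha_j(q_j^*,u^*)].\end{aligned}$$

By (C1) and Lemma 1(a), the first two brackets sum to $\gamma_j(\tilde q_j-q_j^*)$ with $\gamma_j\ge4$.

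Each of the last three is a constant vector plus an error of norm $O(\tau\Lambda/\beta)$. Rows raised to the floor contribute $O(N^{-2})$ per entry, which is within this error. For the rest:

- The third bracket has norm $O(\Lambda/(\tau\sqrt n))$, by (E4) and (C4).
- For the fourth, (A1) gives $|u_iF'(qu_i)|\le C\ell_i$. Hence $|\Phi_u'-\Phi_{\hat u}'|\le C\Lambda/(\tau\sqrt N)$ by (C4). Subtract the value at $q=1$ and use $\|x^*\|\le C\tau^2\sqrt N$.
- The fifth is covered by Lemma 1(b).

Since $\alpha_j(q_j^*,u^*)$ does not depend on $j$, we obtain, for some scalar $\theta$,

$$\beta[\alpha_j(\tilde q_j,u)-B]=\gamma_j(\tilde x_j-x_j^*)+\theta+e_j,\qquad\|e\|\le C\tau\Lambda.\tag{C5}$$

If $q_j\ge\frac12$, the left side vanishes. Otherwise, raising $q_j$ to $\frac12$ lowers only the terms of $\alpha_j$ with $u_i<0$, whose total is at most $1$ by (E2). The left side is then at least $-\beta\ge-3|\tilde x_j-x_j^*|$, and $x_j-x_j^*<0$.

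In both cases $x_j-x_j^*$ has the sign of $\tilde x_j-x_j^*$ and at most three times its modulus. Multiply (C5) by $x_j-x_j^*$ and sum. The term $\theta$ drops out because both price vectors have mean zero, leaving

$$\tfrac13\|x-x^*\|^2\le\sum_j(\gamma_j-3)|\tilde x_j-x_j^*|\,|x_j-x_j^*|\le C\tau\Lambda\|x-x^*\|.$$

Thus $\|x-x^*\|\le1/N$. Then (C4) shows that $I$ is empty and that $\|r-r^*\|\le C/N$. ∎

## Appendix D: Proof of Theorem 2

Let $m=N\epsilon$, and suppose that a solution has $\langle|S-S^\star|\rangle\le S^\star/200$. Put $t_i=S_i/y$ and $k_j(t)=\#\{i:J_{ij}\le t_i\}$. Exactly $m$ agents abstain from each good, and $p_j\le1/y$. Therefore

$$0\le k_j(t)-m\le\#\{i:p_jS_i\le J_{ij}\le t_i\}.$$

For deterministic intervals of total length $\mu$, Chernoff's bound shows that more than $2\mu+s$ of the $J_{ij}$ fall in their respective intervals with probability at most $e^{-s}$. Round $(p,S)$ to a grid of mesh $N^{-4}$, which has $N^{O(N)}$ points, and enlarge the intervals accordingly. With $s=CN\log N$, the bound then holds for all admissible $(p,S)$ at once.

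The intervals $[p_jS_i,t_i]$ have total length $O(N^2\epsilon^2)=o(N\sqrt m)$. Hence

$$\sum_j|k_j(t)-m|=o(N\sqrt m).\tag{D1}$$

Likewise, the number $Q$ of entries $J_{ij}$ lying between $S^\star$ and $t_i$ is at most $(0.01+o(1))Nm$.

Pair the goods as $(2l-1,2l)$. For signs $\zeta_l=\pm1$, define

$$W_i(t)=\sum_l\zeta_l\big(\mathbf 1_{J_{i,2l-1}\le t}-\mathbf 1_{J_{i,2l}\le t}\big).$$

The counts $k_j(S^\star\mathbf 1)$ are independent binomials with mean $m$. The mean absolute difference within a pair is asymptotic to $2\sqrt{m/\pi}$. Choose $\zeta_l$ to be the sign of this difference. The law of large numbers and (D1) give

$$\sum_i[W_i(S^\star)-W_i(t_i)]\ge\big(\pi^{-1/2}-o(1)\big)N\sqrt m.\tag{D2}$$

We now bound the same sum from above, for every choice of signs. Fix $\zeta$ and condition on the smaller and the larger entry of each pair in each row. Which good carries the smaller entry is a fair coin. As $t$ moves up or down from $S^\star$, the smaller entries crossed generate one simple random walk, and the larger entries another. So $W_i(S^\star)-W_i(t_i)$ is the sum of two out of four such walks. Over all rows, they take at most $Q$ steps.

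For a simple random walk $\Sigma_l$ and $\theta>0$, the process $e^{2\theta\Sigma_l-2\theta^2l}$ is a supermartingale. Hence $V=\sup_l(\theta\Sigma_l-\theta^2l)$ satisfies $\mathbb P(V\ge s)\le e^{-2s}$, and $\mathbb Ee^V\le2$.

Let $V_i$ be the largest of the four such variables in row $i$. The rows are independent, so $\mathbb P(\sum_iV_i>3N)\le(8e^{-3})^N$. This still tends to zero after a union bound over the at most $2^{N/2}$ sign choices. Taking $\theta=\sqrt{600/m}$, we get

$$\sum_i[W_i(S^\star)-W_i(t_i)]\le\theta Q+\frac{6N}\theta\le\big(\sqrt{0.24}+o(1)\big)N\sqrt m.$$

Since $0.24<1/\pi$, this contradicts (D2). ∎
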